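\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hck}{\mathcal{H}\mathrm{ck}}
\newcommand{\AHck}{\mathcal{AH}\mathrm{ck}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\ULA}{\mathrm{ULA}}
\newcommand{\str}{\mathrm{str}}
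\newcommand{\Witt}{\mathrm{Witt}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}

\title{\Large Hecke categories in equal and mixed characteristics
via $\bP^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bando's theorem that the derived Satake category and
the affine Hecke category are monoidally equivalent to their Witt vector
counterparts, with torsion, integral or rational coefficients.
We use Bando's family of loop groups only as a functor.
The representability of its affine Grassmannian and the study of universally
locally acyclic sheaves on it are replaced by one induction along
$\bP^1$-bundles.
\end{abstract}

\section{Introduction}

A split reductive group has the same Bruhat decomposition over a Laurent series
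field as over a $p$-adic field. The purpose of this paper is to show that
little more than this fact is needed to identify the Hecke categories on the
two sides.

Let $k=\overline{\mathbb{F}}_p$. For a reductive group $G$, write
$\Hck^{\eq}_{G}$ for the double quotient of its loop group over $k$ by the
positive loop group, and $\AHck^{\eq}_{G}$ for the double quotient by an
Iwahori subgroup. Bezrukavnikov--Finkelberg \cite{BF} and Bezrukavnikov
\cite{Bez} describe the sheaves on these stacks in terms of the dual group
$\widehat{G}$, its Lie algebra $\widehat{\mathfrak{g}}$ and its Springer
resolution $\widetilde{\mathcal{N}}$. They give monoidal equivalences
\begin{equation}\label{eqn:dual}
\begin{aligned}
D^b(\Hck^{\eq}_{G},\Qlb)&\simeq
D^{\widehat{G}}_{\mathrm{perf}}(\mathrm{Sym}^{[]}(\widehat{\mathfrak{g}})),\\
D^b(\AHck^{\eq}_{G},\Qlb)&\simeq
\mathrm{DGCoh}^{\widehat{G}}
(\widetilde{\mathcal{N}}\times_{\widehat{\mathfrak{g}}}\widetilde{\mathcal{N}}).
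\end{aligned}
\end{equation}
Replacing power series by Witt vectors as in \cite{Zhu} gives stacks
$\Hck^{\Witt}_{G}$ and $\AHck^{\Witt}_{G}$. We prove the following theorem of
Bando \cite[Theorems 1.1, 1.3 and 5.1]{Ban}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $G$ be a reductive group over $\cO_E[[t]]$, where $E/\mathbb{Q}_p$ is
finite, and let $\ell\neq p$ be a prime. Suppose that $\Lambda$ is a ring in
which $\ell$ is nilpotent, an algebraic extension of $\mathbb{Q}_\ell$, or the
ring of integers of such an extension. Then we have canonical equivalences
\begin{align*}
D^{\ULA}(\Hck^{\eq}_{G},\Lambda)&\simeq D^{\ULA}(\Hck^{\Witt}_{G},\Lambda),\\
D^{\ULA}(\AHck^{\eq}_{G},\Lambda)&\simeq D^{\ULA}(\AHck^{\Witt}_{G},\Lambda)
\end{align*}
of triangulated categories, monoidal for convolution.
\end{thm}

Since the base is a field, $D^{\ULA}$ is simply the category of
perfect-constructible complexes with bounded support. As in \cite{Ban}, the
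construction starts from a uniformizer $\pi$ of $E$. It depends on no other
auxiliary choice. Taking $\Lambda=\Qlb$ recovers Bando's applications:

\begin{cor}
For a reductive group $G$ over $\cO_E$, the equivalences \eqref{eqn:dual} hold
with $\Witt$ in place of $\eq$.
\end{cor}

We know of three earlier approaches. Bando places the two loop groups in one
family. He proves that the affine Grassmannian of the family is
ind-projective, by carrying out the argument of Bhatt--Scholze \cite{BS} over
a base with a relative version of Keel's theorem. He then describes the
stabilizers of the Schubert cells, shows that universally locally acyclic (ULA)
sheaves are stable under duality and internal Hom, and compares both fibers
with a geometric generic fiber in the manner of \cite[Corollary VI.6.7]{FS}.
Bartling and \c{C}ilo\u{g}lu \cite{BC} build on this representability theorem
and use nearby cycles. Yun and Zhu \cite{YZ} use no family of flag varieties.
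They express the affine Hecke categories through colimits of finite Hecke
categories, as in the theorem of Tao--Travkin \cite{TT} (see \cite{LNVY} for a
simpler proof), and match the two diagrams by means of Pappas--Zhu group
schemes. The papers \cite{BC} and \cite{YZ} also treat tamely ramified groups,
and motives and monodromic sheaves respectively. We do not consider these
extensions.

We keep Bando's family, and his idea of showing that restriction to a fiber is
an equivalence. The family is a group functor $LG$ over a perfect affine plane
$S$. Let $\cC$ be the category of complexes on $LG$ generated by the constant
sheaves on the Iwahori double cosets, and let $m\colon LG^n\to LG$ be the
multiplication. Our key statement (Proposition \ref{prop:key}) is that
\begin{equation}\label{eqn:introkey}
\RHom(m^*C,\,A_1\boxtimes\cdots\boxtimes A_n)\qquad(C,A_1,\ldots,A_n\in\cC)
\end{equation}
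does not change under restriction to a fiber. To prove it, we move simple
reflections from $A_n$ to $C$ one at a time, by adjunction along the
corresponding $\bP^1$-bundles. The theorem follows formally, because both
equivariant structures and convolution can be expressed through the complexes
\eqref{eqn:introkey}.

In particular, we never need to know that a Schubert variety in the family is
representable, and we never define convolution in the family. Relative ULA
sheaves, nearby cycles, parahoric group schemes and colimits of monoidal
categories do not appear. One argument covers both levels and all
coefficients. The ind-projectivity of the two individual fibers, on which the
definition of the categories in Theorem \ref{thm:intro} rests, is used only to
recognize those categories and their convolution products.

Two tools are borrowed. Induction along $\bP^1$-bundles is a classical
technique on flag varieties; see \cite[Proposition 4.10]{SW}, and \cite{RS} for
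Witt vector flag varieties. Recovering a monoidal structure from maps with
several arguments is the principle of representable multicategories
\cite{Her}.

The same computation also gives \cite[Theorem 1.5]{Ban}:

\begin{thm}[Theorem \ref{thm:perv}]
The first equivalence of Theorem \ref{thm:intro} identifies the subcategories
of flat perverse sheaves.
\end{thm}

The compatibility with the commutativity constraints coming from fusion is a
separate result \cite[Theorem 1.6]{Ban}, which we do not reprove.

\subsection*{Notations}
We keep $E,\pi,G,\Lambda$ as above, and regard $k$ as an algebraic closure of
the residue field of $E$. For a perfect $k$-algebra $R$, we abbreviate
$W_{\cO_E}(R)$ to $W(R)$ and write $[r]$ for the Teichm\"uller lift of
$r\in R$. We extend $G$ to the strictly henselian ring $W(k)[[t]]$, over which
it splits, and choose a maximal torus and a Borel subgroup
$T\subset B\subset G$. Their fibers over $k$ are
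$\bar T\subset\bar B\subset\bar G$.

All functors on sheaves are derived, and Tate twists are omitted. A full
subcategory is \emph{thick} if it is closed under shifts, cones and direct
summands.

\section{Loop groups and affine flag varieties}

\subsection{Conventions on stacks}
A \emph{test scheme} is the perfection of an affine $k$-scheme of finite type.
A \emph{stack} is a stack for the \'etale topology on the category of test
schemes; no algebraicity is required. Quotients are formed in this topology,
and varieties over $k$ are identified with their perfections.

We call a map of stacks $Y\to X$ \emph{proper} (resp.\ \emph{smooth}) if, for
every test scheme $V\to X$, the map $Y\times_XV\to V$ is \'etale locally on $V$
the perfection of a proper (resp.\ smooth and separated) map of $k$-schemes of
finite type. Closed and open substacks are likewise defined by pullback to test
schemes, and a locally closed substack is an open substack of a closed one.
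Test schemes are reduced and Jacobson, so a locally closed substack is
determined by its $k$-points. Proper maps send closed substacks to closed
substacks.

\begin{lemm}\label{lemm:bij}
A proper map with exactly one $k$-point in the fiber over each $k$-point is an
isomorphism.
\end{lemm}
\begin{proof}
Locally on the target, it is a universal homeomorphism of perfect schemes.
Such a map is an isomorphism by \cite[Lemma 3.8]{BS}.
\end{proof}

\subsection{The family of loop groups}
Put $S=\bA^2$. For a test scheme $\Spec R\to S$, given by $(a,b)\in R^2$,
define
\[
\cB^+(R)=W(R)[[z]]/(\pi+[b]z),\qquad \cB(R)=\cB^+(R)[1/z].
\]
These are $W(k)[[t]]$-algebras via $t\mapsto[a]z$. Away from the origin of $S$
they are Bando's rings in another coordinate (Remark \ref{rmk:compare}).

\begin{lemm}\label{lemm:exp}
Every element of $\cB(R)$ has a unique expansion $\sum_{i\gg-\infty}[r_i]z^i$
with $r_i\in R$, and $\cB^+(R)$ is the subring where $r_i=0$ for all $i<0$.
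\end{lemm}
\begin{proof}
Put $\xi=\pi+[b]z$. As $W(R)$ has no $\pi$-torsion, multiplication by $\xi$ is
injective on each $W(R)[z]/z^n$. The limit of the resulting short exact
sequences shows that $\cB^+(R)$ is $z$-adically complete. If $zf=\xi g$, then
$z$ divides $g$, and hence $\xi$ divides $f$. So $z$ is not a zero divisor in
$\cB^+(R)$. Since $\cB^+(R)/z=R$, the lemma follows.
\end{proof}

Define sheaves of groups over $S$ by
\[
LG(R)=G(\cB(R)),\qquad L^+G(R)=G(\cB^+(R)).
\]
Let $\cI$ and $\cI^+$ be the preimages in $L^+G$ of $\bar B$ and of its
unipotent radical under reduction modulo $z$. From now on, $P$ denotes either
$L^+G$ or $\cI$, and $\bar P$ denotes $\bar G$ or $\bar B$ accordingly. Powers
such as $LG^n$ and $P^n$ are taken over $S$. Put
\[
\Fl=LG/\cI,\qquad \Hck_P=[P\backslash LG/P].
\]

A subscript $x\in S(k)$ denotes the fiber at $x$. We single out the points
\[
\eq=(1,0),\qquad \Witt=(0,1).
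\]
At the first, $\cB^+(R)=R[[t]]$ with $\pi=0$. At the second, $\cB^+(R)=W(R)$
with $t=0$. So at these two points $\Hck_{P,x}$ is $\Hck^x_G$ if $P=L^+G$, and
$\AHck^x_G$ if $P=\cI$.

Let $\bA^\infty$ be the sheaf $R\mapsto R^{\mathbb{N}}$. We may and do assume
$G\neq1$.

\begin{lemm}\label{lemm:groups}
\begin{enumerate}
\item $P$ is closed in $LG$.
\item As sheaves of sets over $S$, we have
$P\cong S\times\bar P\times\bA^\infty$ and $\cI^+\cong S\times\bA^\infty$.
Moreover $\cI/\cI^+=S\times\bar T$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) Embed $G$ as a closed subscheme of an affine space. The coordinates of a
point of $LG(R)$ have finitely many nonzero coefficients of negative index, and
$L^+G$ is the locus where these vanish. Also $\cI$ is closed in $L^+G$.

(ii) Since $G$ is smooth and $\cB^+(R)$ is complete, $L^+G(R)\to\bar G(R)$ is
surjective. Taking $\Spec R=S\times\bar G$ gives a section of
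$L^+G\to S\times\bar G$. For $r\geq1$, coordinates on the big cell identify the
kernel of reduction modulo $z^r$ with $R\mapsto(z^r\cB^+(R))^{\dim\bar G}$,
which is $S\times\bA^\infty$ by Lemma \ref{lemm:exp}. The case $r=1$ gives all
three assertions.
\end{proof}

\subsection{Schubert cells}
Let $\widetilde W=\mathbb{X}_*(T)\rtimes W_0$ be the extended affine Weyl
group, with its length function and Bruhat order. Represent
$w\in\widetilde W$ by $\dot w=\lambda(z)n\in LG(S)$, where
$\lambda\in\mathbb{X}_*(T)$ and $n\in N_G(T)(W(k)[[t]])$.

A simple reflection $s$ corresponds to an affine root $\alpha+e$, where either
$\alpha$ is a simple root and $e=0$, or $-\alpha$ is the highest root of an
irreducible component and $e=1$. Choose a root homomorphism
$\varphi_\alpha\colon\SL_2\to G$ and define
\[
\varphi_s\colon L^+\SL_2\to LG,\qquad
\begin{pmatrix}g_{11}&g_{12}\\ g_{21}&g_{22}\end{pmatrix}\mapsto
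\varphi_\alpha\begin{pmatrix}g_{11}&z^eg_{12}\\ z^{-e}g_{21}&g_{22}\end{pmatrix}.
\]
It sends the matrices with $z\mid g_{21}$ into $\cI$, so it induces a map
$\bar\varphi_s\colon S\times\bP^1\to\Fl$.

For every $x\in S(k)$, Lemma \ref{lemm:exp} shows that $\cB_x(k)$ is a complete
discretely valued field with uniformizer $z$. The group $I=\cI_x(k)$ is an
Iwahori subgroup of $LG_x(k)$, and we have the following classical facts
(\cite{IM}, \cite[\S6.5]{BT}).
\begin{itemize}
\item[(B1)] $LG_x(k)=\coprod_{w\in\widetilde W}I\dot wI$, and $\dot\omega$
normalizes $I$ if $\omega$ has length zero.
\item[(B2)] $I\dot wI\dot sI=I\dot w\dot sI$ if $ws>w$.
\item[(B3)] $I\cup I\dot sI$ is a subgroup, and $\bar\varphi_s$ maps $\bP^1(k)$
bijectively onto $(I\cup I\dot sI)/I$.
\end{itemize}
Let $\cP_s(R)\subset LG(R)$ consist of the elements whose value at each
$k$-point of $\Spec R$ lies in the subgroup in (B3). This defines a sheaf of
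subgroups containing $\cI$. Write
\[
q_s\colon\Fl\to\Fl^s:=LG/\cP_s
\]
for the projection.

\begin{prop}\label{prop:cells}
\begin{enumerate}
\item The pullback of $q_s$ along $LG\to\Fl^s$ is the projection
$LG\times\bP^1\to LG$. In particular, $q_s$ is smooth and proper.
\item For each $w$, there is a locally closed $\Fl_w\subset\Fl$ whose
$k$-points in each fiber are $I\dot wI/I$. If $\omega$ has length zero, then
$\dot\omega\colon S\to\Fl$ is a closed immersion with image $\Fl_\omega$.
\item If $ws>w$, then $q_s$ maps $\Fl_w$ isomorphically onto a locally closed
$Z_w\subset\Fl^s$. In $q_s^{-1}(Z_w)$, the cell $\Fl_w$ is closed with
complement $\Fl_{ws}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We must show that $\bar\varphi_s\colon S\times\bP^1\to\cP_s/\cI$ is an
isomorphism. Since $\cI$ is closed in $LG$, the diagonal of $\Fl$ is a closed
immersion. Hence the pullback of $\bar\varphi_s$ to a test scheme $V$ is closed
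in $V\times\bP^1$. Now apply (B3) and Lemma \ref{lemm:bij}.

(ii) The assertion about $\omega$ follows from (B1) and the closedness of
$\cI$. Put $\Fl_{\leq\omega}=\Fl_\omega$, and for $ws>w$ put inductively
\[
\Fl_{\leq ws}=q_s^{-1}(q_s(\Fl_{\leq w})).
\]
These are closed by (i). By (B2) and the subword property of the Bruhat order,
the $k$-points of $\Fl_{\leq w}$ in each fiber are
$\bigcup_{v\leq w}I\dot vI/I$; in particular $\Fl_{\leq w}$ is well defined.
Put $\Fl_{<w}=\bigcup_{v<w}\Fl_{\leq v}$ and
$\Fl_w=\Fl_{\leq w}\setminus\Fl_{<w}$.

(iii) Put $Z_w=q_s(\Fl_{\leq w})\setminus q_s(\Fl_{<w})$. The $k$-points of
$q_s^{-1}(Z_w)$ are those of $\Fl_w$ and of $\Fl_{ws}$. So
$\Fl_w=q_s^{-1}(Z_w)\cap\Fl_{\leq w}$ is closed in $q_s^{-1}(Z_w)$, and
$\Fl_w\to Z_w$ is proper and surjective on $k$-points. It is also injective on
them: if $g\in I\dot wI$ and $h\in I\dot sI$, then $gh\notin I\dot wI$ by (B2).
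Lemma \ref{lemm:bij} applies again.
\end{proof}

\section{Derived categories}

\subsection{Sheaves on stacks}\label{ssc:sheaves}
For a test scheme $V$, let $D(V)$ be the stable $\infty$-category of
perfect-constructible $\Lambda$-complexes, that is, complexes which are lisse
with perfect fibers along a stratification \cite[\S2]{HS}. It is idempotent
complete, satisfies \'etale descent, and agrees with the corresponding category
for any finite type model of $V$. For a stack $X$, put
\[
D(X)=\varprojlim_{V\to X}D(V),
\]
the limit along $*$-pullbacks over all test schemes mapping to $X$. Besides
pullbacks and tensor products, we use two properties.
\begin{itemize}
\item[(D1)] If $X_0\to X$ has sections \'etale locally and $X_\bullet$ is its
\v{C}ech nerve, then $D(X)=\varprojlim_nD(X_n)$.
\item[(D2)] If $f$ is proper, then $f^*$ has a right adjoint $f_*$. If $f$ is
smooth, then $f^*$ has a left adjoint $f_\sharp$. Both commute with arbitrary
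base change and satisfy the projection formula.
\end{itemize}
Property (D1) is \'etale descent. For schemes of finite type, (D2) is proper
base change and Poincar\'e duality \cite[XVII, XVIII]{SGA4}, with
$f_\sharp=f_![2d]$ in relative dimension $d$. It extends to stacks because
adjoints that commute with the transition functors pass to the limit
\cite[Corollary 4.7.4.18]{Lur}. For a locally closed $Z\subset X$, we write
$\Lambda_Z\in D(X)$ for the constant sheaf on $Z$ extended by zero.

\begin{lemm}\label{lemm:contr}
The pullback $D(X)\to D(X\times\bA^\infty)$ is fully faithful.
\end{lemm}
\begin{proof}
Fix $C,A\in D(X)$, and put $h(Y)=\RHom(C|_Y,A|_Y)$ for a stack $Y$ over $X$.
The projection $f\colon Y\times\bA^1\to Y$ satisfies
$f_\sharp\Lambda=\Lambda$, so $h(Y)=h(Y\times\bA^1)$. Therefore
$\bA^1$-homotopic maps over $X$ induce the same map on $h$. Scaling is such a
homotopy between the identity of $X\times\bA^\infty$ and its retraction onto
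$X\times\{0\}$.
\end{proof}

We now recognize the categories of Theorem \ref{thm:intro}. Let
$x\in\{\eq,\Witt\}$. Then $LG_x/P_x$ is an increasing union of $P_x$-stable
perfections $X$ of projective varieties; for $x=\Witt$ see
\cite[Corollary 9.6]{BS}. The group $P_x$ acts on $X$ through its reduction
$P'$ modulo some $z^r$. By definition, $D^{\ULA}(\Hck_{P,x},\Lambda)$ is the
union over $X$ of the categories of $P'$-equivariant complexes on $X$ which are
ULA over $k$. Over $k$, being ULA is the same as being perfect-constructible
(\cite[Theorem 1.7]{HS}, for the trivial valuation). So the term for $X$ is
$\varprojlim_nD(P'^n\times X)$.

As in the proof of Lemma \ref{lemm:groups}, we have
$P_x\cong P'\times\bA^\infty$. The functors
$D(P'^n\times X)\to D(P_x^n\times X)$ are thus fully faithful, and for $n=0$
we get the identity. Hence they induce an equivalence on limits. We conclude
that
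\begin{equation}\label{eqn:ULA}
D^{\ULA}(\Hck_{P,x},\Lambda)
=\{A\in D(\Hck_{P,x})\mid A\text{ has bounded support}\},
\end{equation}
where bounded means contained in finitely many double cosets. We pass to
homotopy categories when speaking of triangulated categories.

\subsection{Rigid pairs}
\begin{defi}
Let $X$ be a stack over $S$. A pair $(C,A)$ of objects of $D(X)$ is
\emph{rigid} if the restriction map
\[
\RHom_X(C,A)\to\RHom_{X_x}(C_x,A_x)
\]
is an isomorphism for every $x\in S(k)$.
\end{defi}

With one entry fixed, rigidity defines a thick subcategory in the other entry.
The adjunction isomorphisms of (D2) are compatible with restriction to fibers,
because the adjoints commute with base change. We use both facts freely.

\begin{lemm}\label{lemm:torsor}
Let $f\colon Y\to X$ be a $P^r$-torsor of stacks over $S$, and let
$C,A\in D(X)$.
\begin{enumerate}
\item Suppose that $f$ is a trivial torsor or an $\cI$-torsor. If $(C,A)$ is
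rigid, then so is $(f^*C,f^*A)$.
\item If $(f^*C,f^*A)$ is rigid, then so is $(C,A)$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) For a smooth map $g$, we have
$\RHom(g^*C,g^*A)=\RHom(C\otimes g_\sharp\Lambda,A)$. So $g^*$ preserves rigid
pairs whenever $g_\sharp\Lambda$ lies in the thick subcategory generated by
$\Lambda$. This holds for a projection $X\times\bar P\to X$, where
$g_\sharp\Lambda$ is a constant perfect complex. It also holds for a
$\mathbb{G}_m$-torsor, by the Gysin triangle
$\Lambda[1]\to g_\sharp\Lambda\to\Lambda$. Next, if $g$ is \'etale locally a
product with $\bA^\infty$, then $g^*$ and $g_x^*$ are fully faithful by Lemma
\ref{lemm:contr} and descent, so $g^*$ again preserves rigid pairs. By Lemma
\ref{lemm:groups}(ii), $f$ is a composite of maps of these three kinds.

(ii) The terms of the \v{C}ech nerve of $f$ are the trivial torsors
$Y\times_SP^{rn}$ over $Y$. The pair is rigid on each of them by (i). Take the
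limit using (D1).
\end{proof}

\subsection{Sheaves on the loop group}
Put $\Delta_w=\Lambda_{\Fl_w}\in D(\Fl)$. We use the same symbol for its
pullback to $LG$. Let
\[
\cC\subset D(LG)
\]
be the thick subcategory generated by the $\Delta_w$. It contains $\Lambda_P$,
since $P/\cI$ is a finite union of cells.

\begin{lemm}\label{lemm:wall}
Let $s$ be a simple reflection.
\begin{enumerate}
\item If $ws>w$, there is a distinguished triangle
$\Delta_{ws}\to q_s^*q_{s*}\Delta_w\to\Delta_w$.
\item For every $v$, the pullback of $q_{s\sharp}\Delta_v$ to $LG$ lies in
$\cC$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) By Proposition \ref{prop:cells}(iii), we have
$q_{s*}\Delta_w=\Lambda_{Z_w}$. Apply excision on $q_s^{-1}(Z_w)$.

(ii) Let $w$ be the smaller of $v$ and $vs$. By (i), it suffices to prove the
assertion with $\Delta_w$ and with $q_s^*\Lambda_{Z_w}$ in place of
$\Delta_v$. Over $LG$ the map $q_s$ becomes the trivial $\bP^1$-bundle, so
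$q_{s\sharp}$ becomes $q_{s*}[2]$. The two objects in question are therefore
the pullbacks of $\Lambda_{Z_w}[2]$ and of
$\Lambda_{Z_w}[2]\oplus\Lambda_{Z_w}$. They lie in $\cC$ by (i).
\end{proof}

\begin{prop}\label{prop:key}
Let $n\geq0$, and let $m\colon LG^n\to LG$ be the multiplication. For all
$C,A_1,\ldots,A_n\in\cC$, the pair
\[
(m^*C,\ A_1\boxtimes\cdots\boxtimes A_n)
\]
on $LG^n$ is rigid.
\end{prop}
\begin{proof}
We use induction on $n$. It suffices to treat $C=\Delta_v$. If $n=0$, the pair
is $(\Lambda,\Lambda)$ or $(0,\Lambda)$ on $S$. It is rigid because
$R\Gamma(\bA^2,\Lambda)=\Lambda$.

Let $n\geq1$. Put $Y=LG^{n-1}$ and $F=A_1\boxtimes\cdots\boxtimes A_{n-1}$, and
define
\[
\mu\colon Y\times_S\Fl\to\Fl,\qquad(y,u)\mapsto m(y)u.
\]
Call $A\in D(\Fl)$ \emph{good} if $(\mu^*\Delta_v,F\boxtimes A)$ is rigid for
all $v$. By Lemma \ref{lemm:torsor}, a pair on $Y\times_S\Fl$ is rigid if and
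only if its pullback to $LG^n$ is. This has two consequences. First, if $A$ is
good, then $(\mu^*C,F\boxtimes A)$ is rigid for every $C\in D(\Fl)$ whose
pullback to $LG$ lies in $\cC$. Second, it suffices to prove that every
$\Delta_w$ is good. We do so by induction on the length of $w$.

Let $\omega$ have length zero. Then $F\boxtimes\Delta_\omega=i_*F$ for the
closed immersion $i=(\mathrm{id},\dot\omega)\colon Y\to Y\times_S\Fl$, and
$i^*\mu^*\Delta_v=m^*\Delta_{v\omega^{-1}}$ by (B1). Hence
\[
\RHom(\mu^*\Delta_v,F\boxtimes\Delta_\omega)
=\RHom_Y(m^*\Delta_{v\omega^{-1}},F),
\]
and $\Delta_\omega$ is good by the case $n-1$.

Now suppose that $\Delta_w$ is good and $ws>w$. Consider
\[
q=\mathrm{id}\times q_s\colon Y\times_S\Fl\to Y\times_S\Fl^s.
\]
It is the base change of $q_s$ along the projection
$Y\times_S\Fl^s\to\Fl^s$, and also along the map $(y,u)\mapsto m(y)u$. Thus
(D2) gives
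\begin{align*}
\RHom(\mu^*\Delta_v,\ F\boxtimes q_s^*q_{s*}\Delta_w)
&=\RHom(\mu^*\Delta_v,\ q^*q_*(F\boxtimes\Delta_w))\\
&=\RHom(q^*q_\sharp\mu^*\Delta_v,\ F\boxtimes\Delta_w)\\
&=\RHom(\mu^*q_s^*q_{s\sharp}\Delta_v,\ F\boxtimes\Delta_w),
\end{align*}
compatibly with restriction to fibers. The last pair is rigid, by Lemma
\ref{lemm:wall}(ii) and because $\Delta_w$ is good. So $q_s^*q_{s*}\Delta_w$ is
good. By Lemma \ref{lemm:wall}(i), so is $\Delta_{ws}$.
\end{proof}

\section{The proof of the main theorem}
In this section and the next, $x$ is one of the points $\eq$ and $\Witt$. Let
\[
D^{\str}(\Hck_P)\subset D(\Hck_P)
\]
be the full subcategory of objects whose pullback to $LG$ lies in $\cC$.

\subsection{Restriction to a fiber}
Let $\cC_x\subset D(LG_x)$ be the thick subcategory generated by the
$\Delta_{w,x}$.

\begin{lemm}\label{lemm:fiber}
An object of $D(\Hck_{P,x})$ has bounded support if and only if its pullback to
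$LG_x$ lies in $\cC_x$.
\end{lemm}
\begin{proof}
We first recall why $\Fl_{w,x}$ is an affine space and the orbit map
$\cI_x\to\Fl_{w,x}$ through $\dot w$ has a section. This is clear in length
zero. Suppose that $\sigma$ is a section for $w$ and that $ws>w$. Put
$u(r)=\varphi_s\left(\begin{smallmatrix}1&[r]\\0&1\end{smallmatrix}\right)$.
By Proposition \ref{prop:cells}, the map
$(y,r)\mapsto\sigma(y)\dot wu(r)\dot s$ is an isomorphism
$\Fl_{w,x}\times\bA^1\to\Fl_{ws,x}$. Since $ws>w$, the element
$\dot wu(r)\dot w^{-1}$ lies in a positive affine root group, hence in $\cI_x$.
So $\sigma(y)\dot wu(r)\dot w^{-1}$ is a section for $ws$.

It follows that $\Fl_{w,x}\to\Hck_{P,x}$ is isomorphic to a constant map. Let
$A\in D(\Fl_x)$ be the pullback of an object with bounded support. By excision,
$A$ is a finite extension of the objects $A\otimes\Delta_{w,x}$. Each of them
has the form $N\otimes\Delta_{w,x}$ for a perfect $\Lambda$-complex $N$. This
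proves the ``only if'' part, and the converse is clear.
\end{proof}

\begin{prop}\label{prop:res}
The restriction functor
\[
\rho_x\colon D^{\str}(\Hck_P)\to D^{\ULA}(\Hck_{P,x},\Lambda)
\]
is an equivalence.
\end{prop}
\begin{proof}
The functor $\cC\to\cC_x$ is fully faithful by Proposition \ref{prop:key} for
$n=1$. As $\cC$ is idempotent complete, the essential image is thick. It
contains the generators, so $\cC\simeq\cC_x$.

Let $X_\bullet$ be the \v{C}ech nerve of $LG\to\Hck_P$, with projections
$p_0,\ldots,p_n\colon X_n\to LG$. We claim that $(p_i^*C,p_j^*A)$ is rigid for
all $C,A\in\cC$ and all $i,j$. The stack $X_1=P\times_SLG\times_SP$ is closed
in $LG^3$, and its projections are $p_0(h,g,h')=hgh'$ and $p_1(h,g,h')=g$.
Therefore
\[
\RHom_{X_1}(p_0^*C,p_1^*A)
=\RHom_{LG^3}(m^*C,\ \Lambda_P\boxtimes A\boxtimes\Lambda_P),
\]
and this pair is rigid by Proposition \ref{prop:key} for $n=3$. In general,
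$p_i\colon X_n\to LG$ is a trivial torsor under a power of $P$, and so is
$(p_i,p_j)\colon X_n\to X_1$ for $i\neq j$. The claim now follows from Lemma
\ref{lemm:torsor}(i).

Let $\cC^n\subset D(X_n)$ be the full subcategory of objects isomorphic to
$p_i^*A$ for some $i$ and some $A\in\cC$. Define $\cC^n_x\subset D(X_{n,x})$ in
the same way from $\cC_x$. These subcategories are preserved by the
cosimplicial structure maps. Each restriction functor $\cC^n\to\cC^n_x$ is
fully faithful by the claim, and essentially surjective because
$\cC\simeq\cC_x$. Hence
\[
\varprojlim_n\cC^n\simeq\varprojlim_n\cC^n_x.
\]
By (D1), the left side is $D^{\str}(\Hck_P)$. By (D1), Lemma \ref{lemm:fiber}
and \eqref{eqn:ULA}, the right side is $D^{\ULA}(\Hck_{P,x},\Lambda)$.
\end{proof}

\subsection{Convolution products}
For $n\geq0$, let
\[
\Hck_P^{(n)}=[P\backslash LG\times^P\cdots\times^PLG/P]
\]
be the quotient of $LG^n$ by $P^{n+1}$; thus $\Hck^{(0)}_P=[S/P]$. It has a
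multiplication map $m$ and projections
$\mathrm{pr}_1,\ldots,\mathrm{pr}_n$ to $\Hck_P$. For objects of $D(\Hck_P)$,
put
\[
M(C;A_1,\ldots,A_n)=\Hom_{\Hck_P^{(n)}}
(m^*C,\ \mathrm{pr}_1^*A_1\otimes\cdots\otimes\mathrm{pr}_n^*A_n).
\]
Given $f\in M(C;A_1,\ldots,A_n)$ and $g\in M(A_i;A'_1,\ldots,A'_r)$, pull $f$
back along the map $\Hck_P^{(n+r-1)}\to\Hck_P^{(n)}$ which multiplies $r$
consecutive factors into the $i$-th place, and then apply $g$ to the $i$-th
tensor factor. This defines the \emph{substitution}
\[
g\circ_if\in M(C;A_1,\ldots,A_{i-1},A'_1,\ldots,A'_r,A_{i+1},\ldots,A_n).
\]
We omit the index when $n=1$. The same definitions apply on the fibers.
Substitution commutes with restriction to a fiber, since it involves only
pullbacks and tensor products.

On the fiber at $x$, these data determine convolution. For objects with bounded
support, $m$ is proper on the support of $\bigotimes_i\mathrm{pr}_i^*A_i$.
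Hence the $n$-fold convolution $m_!(\bigotimes_i\mathrm{pr}_i^*A_i)$ represents
the functor $M(-;A_1,\ldots,A_n)$. For $n=2$ and $n=0$, the counits of
adjunction are universal elements
\[
\epsilon\in M(A_1\star A_2;A_1,A_2),\qquad
\epsilon_0\in M(\mathbf{1};\,),
\]
where $\mathbf{1}$ is the unit object. The associativity constraint
$\alpha\colon(A_1\star A_2)\star A_3\to A_1\star(A_2\star A_3)$ is defined by
identifying both sides with the threefold convolution, using base change and
the projection formula. By the definition of those two maps, the
identifications are adjoint to $\epsilon\circ_1\epsilon$ and
$\epsilon\circ_2\epsilon$. So these two elements are universal, and $\alpha$ is
characterized by
\begin{equation}\label{eqn:ass}
(\epsilon\circ_2\epsilon)\circ\alpha=\epsilon\circ_1\epsilon.
\end{equation}
In the same way, the unit constraints $\mathbf{1}\star A\to A$ and
$A\star\mathbf{1}\to A$ are $\epsilon_0\circ_1\epsilon$ and
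$\epsilon_0\circ_2\epsilon$.

\begin{thm}\label{thm:main}
For $P=L^+G$ and for $P=\cI$, the functor
\[
\Phi=\rho_{\Witt}\circ\rho_{\eq}^{-1}\colon
D^{\ULA}(\Hck_{P,\eq},\Lambda)\to D^{\ULA}(\Hck_{P,\Witt},\Lambda)
\]
is an equivalence of monoidal triangulated categories. It depends only on $G$,
on $\pi$ and, if $P=\cI$, on the Borel subgroup $\bar B$ defining $\cI$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:res}, $\Phi$ is an exact equivalence. For objects of
$D^{\str}(\Hck_P)$, the pair $(m^*C,\bigotimes_i\mathrm{pr}_i^*A_i)$ is rigid,
by Proposition \ref{prop:key} and Lemma \ref{lemm:torsor}(ii) for
$LG^n\to\Hck_P^{(n)}$. So restriction to either fiber is bijective on all the
sets $M$. We obtain bijections
\[
\Phi\colon M(C;A_1,\ldots,A_n)\xrightarrow{\ \sim\ }
M(\Phi C;\Phi A_1,\ldots,\Phi A_n)
\]
which commute with substitution and with shifts.

In particular, $\Phi(\epsilon)$ and $\Phi(\epsilon_0)$ are universal. Hence
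there are unique isomorphisms
\[
\phi\colon\Phi(A_1\star A_2)\to\Phi A_1\star\Phi A_2,\qquad
\phi_0\colon\Phi\mathbf{1}\to\mathbf{1}
\]
with $\epsilon\circ\phi=\Phi(\epsilon)$ and
$\epsilon_0\circ\phi_0=\Phi(\epsilon_0)$. By uniqueness, $\phi$ is natural and
compatible with shifts. The associativity axiom asks that
\[
(\mathrm{id}\star\phi)\circ\phi\circ\Phi(\alpha)
=\alpha\circ(\phi\star\mathrm{id})\circ\phi.
\]
By \eqref{eqn:ass}, composing either side with the universal element
$\epsilon\circ_2\epsilon$ gives $\Phi(\epsilon\circ_1\epsilon)$, so the axiom
holds. The unit axioms are the identities
$\Phi(\epsilon_0\circ_i\epsilon)=\Phi(\epsilon_0)\circ_i\Phi(\epsilon)$ for
$i=1,2$.

The pair $(B,T)$ enters the construction only through $\cC$. Any other pair,
with the same $\bar B$ if $P=\cI$, is conjugate to it by an element of
$G(W(k)[[t]])$ whose image lies in $P(S)$. The pullback to $LG$ of an object of
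$D(\Hck_P)$ is invariant under such a conjugation. So $D^{\str}(\Hck_P)$, and
with it $(\Phi,\phi,\phi_0)$, does not depend on the pair.
\end{proof}

\begin{rmk}\label{rmk:compare}
The functor $\Phi$ is isomorphic to Bando's, although we have not used this.
His base parametrizes pairs $\xi_1=[a]\pi+[b]t$, $\xi_2=[c]\pi+[d]t$ with
$ad-bc$ invertible. The substitution $t\mapsto[a]z$ identifies
$W(R)[[t]]/(\xi_1)$ with $\cB^+(R)$, and $\xi_2$ with the unit multiple
$([ad]-[bc])z$ of $z$. So his family over $k$ is a pullback of the one above.
Objects of $D^{\str}(\Hck_P)$ are ULA on it by \cite[\S4]{Ban}. His equivalence
is a zigzag of restriction functors, and therefore carries $\rho_{\eq}A$ to
$\rho_{\Witt}A$, naturally in $A$.
\end{rmk}

\section{Perverse sheaves}
Let $\Sat(\Hck_G^x,\Lambda)\subset D^{\ULA}(\Hck^x_G,\Lambda)$ be the
subcategory of flat perverse objects. These are the $A$ for which
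$A\otimes_\Lambda N$ is perverse on the affine Grassmannian for every
$\Lambda$-module $N$.

\begin{thm}\label{thm:perv}
The functor $\Phi$ restricts to a monoidal equivalence
\[
\Sat(\Hck^{\eq}_G,\Lambda)\simeq\Sat(\Hck^{\Witt}_G,\Lambda).
\]
\end{thm}
\begin{proof}
Let $A\in D(\Fl)$ be the pullback of an object of $D^{\str}(\Hck_{L^+G})$, and
let $j\colon\Fl_{w,x}\to\Fl_x$ be the inclusion of a cell. The complexes
$j^*A_x$ and $j^!A_x$ are $\cI_x$-equivariant. By the proof of Lemma
\ref{lemm:fiber}, they are constant complexes on an affine space. Their values
are thus
\[
(\dot w^*A)_x\qquad\text{and}\qquad\RHom(\Delta_{w,x},A_x).
\]
Neither value depends on $x$. Indeed, $\dot w^*A$ lies in the thick subcategory
of $D(S)$ generated by $\Lambda$, so it is constant. The pair $(\Delta_w,A)$ is
rigid by Proposition \ref{prop:key} and Lemma \ref{lemm:torsor}(ii).

Flat perversity can be tested after pulling back to $\Fl_x$ and shifting by
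$\dim\bar G/\bar B$. Since $j^*$ and $j^!$ commute with $-\otimes_\Lambda N$,
it amounts to bounds on the Tor amplitudes of the two values above, for each
$w$. These bounds depend only on $\dim\Fl_{w,x}$, which is the length of $w$.
So the condition is the same at $\eq$ and at $\Witt$.
\end{proof}

\end{document}
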